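# The Majorization Condition for Linear Coding Over Vector Gaussian Channels: A Data-Rate Approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jin, Li, Hara and Chen characterized, by two coupled majorization inequalities, the subchannel powers for which a linear time-invariant (LTI) code can track an unstable cyclic source over parallel Gaussian channels with feedback. We give a short, elementary proof of their theorem. Necessity is the classical data-rate argument, applied to the invariant subspace of the $m$ fastest modes, together with a rank bound. Sufficiency follows from one strict matrix inequality, which treats simple, repeated and unit-circle poles alike. The proof uses no transfer functions, Riccati equations or structure theory of the encoder. It also shows that time-varying linear codes do no better than LTI codes for these sources.

## I. Introduction

An unstable linear source expands the uncertainty about its state at every step, and a remote estimator keeps its error bounded only if the channel removes uncertainty equally fast. The data-rate theorem makes this precise by comparing volumes: the rate must be at least the sum of the log-magnitudes of the unstable poles [2], [3]. Over a scalar Gaussian channel, linear schemes attain this threshold [4], [5].

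Over parallel Gaussian channels, total capacity no longer determines what linear schemes can do. Zaidi et al. [6] obtained a sufficient condition using periodic linear codes. Chen, Wang and Qiu [7] found a majorization criterion for continuous-time stabilization by mixing signals across the subchannels. Han et al. [8] gave a sufficient condition that assigns each pole to one subchannel, and proved it necessary, under a total power constraint, when the source or the channel is scalar.

Jin, Li, Hara and Chen [1, Theorem 1] found the exact condition for cyclic sources under individual power constraints, and derived their total-power results from it. Theirs is the only proof known to us. For necessity, they show that the encoder must contain the unstable poles of the source, using a Sylvester equation, a controllability decomposition and the PBH test. They then bound the power by $\mathcal H_2$ optimal control theory and apply Weyl's inequalities to the resulting Riccati equation. For sufficiency, they give one construction for distinct poles and a perturbed one for repeated poles, and refer to the literature for poles on or inside the unit circle.

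This paper simplifies that proof in two ways.

First, necessity becomes a determinant count. Start the source in the invariant subspace of its $m$ fastest modes. The new information in each channel input then has rank at most $m$, so only the $m$ largest eigenvalues of the input covariance can help to reduce the error volume. The volume count is the usual one [2]–[4], and data-rate bounds on invariant subspaces appear in [9]. What we add is their combination with the rank bound.

Second, sufficiency needs only one construction. We keep the architecture of [1]: an innovations encoder built from the singular values of a matrix similar to the source matrix, orthogonal mixing as in [7], and a rescaling that suppresses the process noise. However, we use the slack in the power constraints at the outset. The Riccati equation then gives way to a strict inequality, from which stability and the power bound are immediate.

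Section II states the problem, and Section III proves the three lemmas we need. Section IV contains the theorem and its proof. Section V works through an example, and Section VI concludes.

## II. Problem Formulation

We use the model of [1]. The source and the channel are
$$x(k+1)=Ax(k)+v(k),\qquad r(k)=s(k)+w(k),\tag{1}$$
with $x(k)\in\mathbb R^n$ and $s(k)\in\mathbb R^l$. The noises $v$ and $w$ are independent, white and of zero mean. The covariance of $v$ is $V$, and $w$ is Gaussian with covariance $\Sigma=\operatorname{diag}\{\sigma_1^2,\dots,\sigma_l^2\}>0$.

An eigenvalue $\lambda$ of $A$ is *unstable* if $|\lambda|\ge1$ and *antistable* if $|\lambda|>1$. At least one eigenvalue is unstable. The antistable ones, counted with multiplicity, are ordered so that $|\lambda_1|\ge\dots\ge|\lambda_{n_a}|$.

**Assumption 1.** Each unstable eigenvalue of $A$ has a single Jordan block.

The encoder and decoder are LTI systems
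$$\begin{bmatrix}x_e(k+1)\\ s(k)\end{bmatrix}=\begin{bmatrix}A_e&K&L\\ M&N&R\end{bmatrix}\begin{bmatrix}x_e(k)\\ x(k)\\ r(k-1)\end{bmatrix},\qquad
\begin{bmatrix}x_d(k+1)\\ \hat x(k)\end{bmatrix}=\begin{bmatrix}A_d&B\\ C&D\end{bmatrix}\begin{bmatrix}x_d(k)\\ r(k)\end{bmatrix},\tag{2}$$
with $x_e(0)=0$, $x_d(0)=0$ and $r(-1)=0$. The estimation error is $\tilde x=x-\hat x$. We write $'$ for the transpose and $^*$ for the conjugate transpose.

**Problem 1.** Given $p_1,\dots,p_l$, find a pair (2) such that, for every initial source state, $\mathbb E\{\tilde x(k)\tilde x(k)'\}$ converges and
$$\lim_{k\to\infty}\mathbb E\{s_i(k)^2\}<p_i,\qquad i=1,\dots,l.\tag{3}$$

Dividing the $i$th subchannel by $\sigma_i$, we assume from now on that $\Sigma=I$ and that the power limits are $\rho_i=p_i/\sigma_i^2$.

## III. Preliminaries

### A. Majorization

Let $x,y\in\mathbb R^n$. We write $x\preccurlyeq y$ if, for each $q$, the sum of the $q$ smallest entries of $x$ is at least that of $y$, with equality for $q=n$. We write $x\prec^{\mathrm w}y$ if all $n$ of these inequalities are strict instead. Equivalently, $x\preccurlyeq y$ when the totals agree and, for each $q$, the sum of the $q$ largest entries of $x$ is at most that of $y$. For positive vectors, $x\preccurlyeq_{\log}y$ means $\log x\preccurlyeq\log y$.

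We use two textbook facts.

- **Schur's inequality.** Any $q$ diagonal entries of a real symmetric matrix add up to at least the sum of its $q$ smallest eigenvalues. Indeed, their sum is a combination of the eigenvalues with weights in $[0,1]$ that total $q$.
- **Transfers** [10, Lemma 2.B.1]. If $x\preccurlyeq y$, then $x$ is reached from $y$ in finitely many steps, each replacing two entries $a,b$ by $c,\ a+b-c$, with $c$ between $a$ and $b$ inclusive. Exchanges are such steps, so we may assume that every step acts on adjacent entries.

The next lemma is due to Horn [11], [12]. We include a proof by plane rotations, a standard method [13]–[15].

**Lemma 1.** *(i) If $x\preccurlyeq y$, then $U\operatorname{diag}(y)U'$ has diagonal $x$ for some orthogonal $U$.*

*(ii) If $x\preccurlyeq_{\log}y$, then $U\operatorname{diag}(y)Q$ is upper triangular with diagonal $x$ for some orthogonal $U,Q$.*

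*Proof.* Starting from $\operatorname{diag}(y)$, it is enough to realize one transfer between adjacent diagonal entries $a,b$ (in (ii), a transfer of their logarithms). Let $X$ be the $2\times2$ diagonal block containing them, and let $c$ lie between $a$ and $b$.

(i) As a rotation $O$ turns through a right angle, the first diagonal entry of $OXO'$ moves from $a$ to $b$, so it takes the value $c$. The trace is unchanged.

(ii) Here $a,b>0$ are eigenvalues of $X$, so $\|Xu\|$ takes the values $a$ and $b$ on real unit vectors. Hence $\|Xu\|=c$ for some unit $u$. Choose rotations with $O_2e_1=u$ and $O_1Xu=ce_1$. Then $O_1XO_2$ is upper triangular with diagonal $(c,ab/c)$.

Applied to the two adjacent rows and columns of the full matrix, these rotations leave the other diagonal entries unchanged and, in (ii), preserve triangularity. ∎

### B. Cyclic Matrices

A real $n\times n$ matrix $A$ is *cyclic* if $b,Ab,\dots,A^{n-1}b$ is a basis for some $b\in\mathbb R^n$, or equivalently, if each eigenvalue has a single Jordan block. In that basis $A$ is a companion matrix. Thus cyclic matrices with the same characteristic polynomial are similar.

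**Lemma 2.** *Let $A$ be real, nonsingular and cyclic, with eigenvalues $\lambda_1,\dots,\lambda_n$. Let $\Gamma=\operatorname{diag}\{\gamma_1,\dots,\gamma_n\}>0$, and suppose that for some $\tau>1$,*
$$(|\lambda_1|^2,\dots,|\lambda_n|^2)\preccurlyeq_{\log}\tau^{-1}(\gamma_1,\dots,\gamma_n).\tag{4}$$
*Then $A$ is similar over $\mathbb R$ to a matrix $Y$ with $Y'Y<\Gamma$.*

*Proof.* Take $A$ in real Schur form: block upper triangular, with a $1\times1$ block for each real eigenvalue and a $2\times2$ block for each nonreal conjugate pair. Number the eigenvalues in this order. Lemma 1(ii), applied to the square roots in (4), gives an upper triangular $Y_0$ with diagonal $|\lambda_1|,\dots,|\lambda_n|$ and an orthogonal $Q$ such that
$$Y_0'Y_0=\tau^{-1}Q'\Gamma Q<Q'\Gamma Q .$$

Changing the sign of a row of $Y_0$, or rotating two rows, does not alter $Y_0'Y_0$. Use signs to make each $1\times1$ block equal to that of $A$. For a pair $\lambda,\bar\lambda$, rotate the two rows of its block. The determinant of the block stays $|\lambda|^2$, while its trace moves from $2|\lambda|$ to $-2|\lambda|$ during a half turn. Stop when the trace is $2\operatorname{Re}\lambda$. The block now has the distinct eigenvalues $\lambda,\bar\lambda$, so it is similar to the corresponding block of $A$. After a block diagonal similarity applied to $A$, the block triangular matrices $A$ and $Y_0$ have the same diagonal blocks.

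Every $Y_t=(1-t)Y_0+tA$ therefore has the characteristic polynomial of $A$. For a suitable $b$, the polynomial $t\mapsto\det[\,b\ \ Y_tb\ \cdots\ Y_t^{n-1}b\,]$ is nonzero at $t=1$, and so has finitely many roots. Hence, for small $t>0$, the matrix $Y_t$ is cyclic, is similar to $A$, and still satisfies $Y_t'Y_t<Q'\Gamma Q$. Take $Y=QY_tQ'$. ∎

The ingredients of this lemma are known. Real matrices with prescribed eigenvalues and singular values are constructed in [14], and perturbations of Jordan structure are surveyed in [16]. Both results are invoked in [1].

### C. Linear Least Squares

The last lemma is the usual formula for the least-squares error.

**Lemma 3.** *Let $y=\Phi\theta+w$, where $\theta$ and $w$ are uncorrelated, with zero mean and identity covariance. Put $\Omega=I+\Phi^*\Phi$. Then every $z=G\theta+Hy$ satisfies $\mathbb E\{zz^*\}\ge G\Omega^{-1}G^*$. The matrices may be complex.*

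*Proof.* The vector $e=\theta-\Omega^{-1}\Phi^*y=\Omega^{-1}(\theta-\Phi^*w)$ has covariance $\Omega^{-1}$ and is uncorrelated with $y$. Moreover, $z$ is the sum of $Ge$ and a linear function of $y$. ∎

## IV. Linear Coding Under Individual Power Constraints

### A. Main Result

Put $\bar l=\min\{l,n_a\}$.

**Theorem 1** (Jin, Li, Hara and Chen [1]). *Under Assumption 1, Problem 1 has a solution exactly when there are $\gamma_1,\dots,\gamma_{\bar l}\ge1$ such that, with $\gamma_i=1$ for $i>\bar l$,*
$$(1+\rho_1,\dots,1+\rho_l)\prec^{\mathrm w}(\gamma_1,\dots,\gamma_l),\tag{5a}$$
$$(|\lambda_1|^2,\dots,|\lambda_{n_a}|^2)\preccurlyeq_{\log}(\gamma_1,\dots,\gamma_{n_a}).\tag{5b}$$

The proof in the next subsection gives a little more. Call a code *linear* if $s(k)$ is a linear function of $x(0),\dots,x(k),r(0),\dots,r(k-1)$, and $\hat x(k)$ is a linear function of $r(0),\dots,r(k)$. These functions may depend on $k$ arbitrarily.

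**Corollary 1.** *Suppose that, for every initial state, a linear code satisfies*
$$\sup_k\mathbb E\|\tilde x(k)\|^2<\infty,\qquad \limsup_{T\to\infty}\frac1T\sum_{k<T}\mathbb E\{s_i(k)^2\}<\rho_i,\quad i=1,\dots,l.$$
*Then (5) is feasible. Under Assumption 1, an LTI code therefore meets the same power limits.*

### B. Proof of Theorem 1 and Code Design

**Necessity.** Fix a solution of Problem 1.

*Step 1: The additive inequality.* By linearity,
$$\mathbb E\{s(k)s(k)'\}=\Psi_kx(0)x(0)'\Psi_k'+S_k^0,$$
where $\Psi_k$ is the response to the initial state and $S_k^0$ is the sum of the contributions of $v$ and $w$. Since (3) holds for arbitrarily large $x(0)$, we have $\Psi_k\to0$. Thus $S_k=\Psi_k\Psi_k'+S_k^0$ satisfies $\lim_k(S_k)_{ii}<\rho_i$.

Let $\mu_1(k)\ge\dots\ge\mu_l(k)\ge1$ be the eigenvalues of $I+S_k$, and put $\mu_i(k)=1$ for $i>l$. The averages $\frac1T\sum_{k<T}\mu_i(k)$ are bounded. Along some sequence $T\to\infty$ they therefore converge to limits $g_1\ge g_2\ge\dots\ge1$. Averaging Schur's inequality for $I+S_k$ gives
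$$(1+\rho_1,\dots,1+\rho_l)\prec^{\mathrm w}(g_1,\dots,g_l).\tag{6}$$

*Step 2: The multiplicative inequality.* Fix $1\le m\le n_a$. By Schur triangularization, $AW=WJ$ for some $W\in\mathbb C^{n\times m}$ with $W^*W=I$ and some $J$ with eigenvalues $\lambda_1,\dots,\lambda_m$. Run the code with
$$v=0,\qquad x(0)=W\theta,$$
where $\theta$ is independent of $w$ and has zero mean and covariance $I_m$. A complex initial state is legitimate because the equations are linear.

Removing $v$ only lowers second moments, and $WW^*\le I$. So in this run
$$\mathbb E\{s(k)s(k)^*\}\le S_k,\qquad \mathbb E\{\tilde x(k)\tilde x(k)^*\}\le cI\tag{7}$$
for some constant $c>0$. The second bound holds because the error moment splits into two terms as in Step 1, and both are bounded by hypothesis.

Since $x(k)=WJ^k\theta$, the input $s(k)$ equals $\Phi_k\theta$ plus a linear function of $r(0),\dots,r(k-1)$, for some $l\times m$ matrix $\Phi_k$. Set
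$$y(k)=\Phi_k\theta+w(k),\qquad \Omega_k=I+\sum_{j<k}\Phi_j^*\Phi_j .$$
By induction, $r(k)$ is a linear function of $y(0),\dots,y(k)$. Apply Lemma 3 to $s(k)$, with observations $y(0),\dots,y(k-1)$. Apply it also to $W^*\tilde x(k)=J^k\theta-W^*\hat x(k)$, with observations $y(0),\dots,y(k)$. With (7), this gives
$$\Phi_k\Omega_k^{-1}\Phi_k^*\le S_k,\qquad J^k\Omega_{k+1}^{-1}(J^k)^*\le cI.\tag{8}$$

The matrix $\Phi_k\Omega_k^{-1}\Phi_k^*$ has **rank at most $m$**, and by (8) its $i$th largest eigenvalue is at most $\mu_i(k)-1$. Hence
$$\frac{\det\Omega_{k+1}}{\det\Omega_k}=\det\bigl(I+\Phi_k\Omega_k^{-1}\Phi_k^*\bigr)\le\mu_1(k)\cdots\mu_m(k).\tag{9}$$
Take determinants in the second inequality of (8), at $k=T-1$. Then (9) and the arithmetic-geometric mean inequality yield
$$|\det J|^{2(T-1)}\le c^m\det\Omega_T\le c^m\prod_{i=1}^m\Bigl(\frac1T\sum_{k<T}\mu_i(k)\Bigr)^{T}.$$
Taking $T$th roots and passing to the limit along the chosen sequence, we obtain
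$$|\lambda_1\cdots\lambda_m|^2\le g_1\cdots g_m,\qquad m=1,\dots,n_a.\tag{10}$$

*Step 3: Truncation.* Define $\gamma_1,\gamma_2,\dots$ by
$$\gamma_1\cdots\gamma_m=\min\{g_1\cdots g_m,\ |\lambda_1\cdots\lambda_{n_a}|^2\},\qquad m\ge1.$$
Then $1\le\gamma_i\le g_i$, so (6) gives (5a), and $\gamma_i=1$ for $i>l$. By (10), we have $\gamma_1\cdots\gamma_m\ge|\lambda_1\cdots\lambda_m|^2$ for $m\le n_a$, with equality at $m=n_a$. This gives (5b), and $\gamma_i=1$ for $i>n_a$.

**Sufficiency.** Let (5) hold, with $\gamma_1\ge\gamma_2\ge\cdots$.

Split $A$ into the direct sum of its stable and unstable parts. The stable part of the state is not transmitted and is estimated by zero. This only adds a stable diagonal block to the error dynamics below. We may therefore assume that all $n$ eigenvalues are unstable, so that $A$ is nonsingular and cyclic. Appending ones to both sides extends (5b) to all $n$ eigenvalues.

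*Step 1: Using the slack.* Choose $d_i<1+\rho_i$ so close to $1+\rho_i$ that $d\prec^{\mathrm w}(\gamma_1,\dots,\gamma_l)$ still holds. Now **increase $\gamma_1$** until $\gamma_1+\dots+\gamma_l=d_1+\dots+d_l$, and write the factor of increase as $\tau^n$, where $\tau>1$.

For $q<l$, the $q$ smallest entries are unchanged, so now
$$d\preccurlyeq(\gamma_1,\dots,\gamma_l).\tag{11}$$
Condition (4) holds as well, because the new value of $\tau^{-m}\gamma_1\cdots\gamma_m$ is $\tau^{n-m}$ times the old value of $\gamma_1\cdots\gamma_m$. Also, $\gamma_i=1$ for all $i>\min\{l,n\}$.

*Step 2: The gains.* Put $\Gamma=\operatorname{diag}\{\gamma_1,\dots,\gamma_n\}$. By Lemma 2, we can choose state coordinates in which $A'A<\Gamma$. This says that $\|A\Gamma^{-1/2}\|<1$, that is, $A\Gamma^{-1}A'<I$. Multiplying the state by a small constant leaves $A$ unchanged and makes $V$ as small as we wish. So we may assume
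$$A\Gamma^{-1}A'+V<I.\tag{12}$$

Let $\Delta$ be the $l\times n$ matrix with $\Delta_{ii}=\sqrt{\gamma_i-1}$ and zeros off the diagonal. Take $U$ from Lemma 1(i) applied to (11), and set
$$\bar M=U\Delta,\qquad F=A\Gamma^{-1},\qquad \bar L=F\bar M'.\tag{13}$$
Then $I+\bar M'\bar M=\Gamma$, and $I+\bar M\bar M'$ has diagonal $d$. Consequently,
$$A-\bar L\bar M=F,\qquad FF'+\bar L\bar L'=F\Gamma F'=A\Gamma^{-1}A'.\tag{14}$$

*Step 3: The code.* Use
$$s(k)=\bar M\bigl(x(k)-\hat x(k)\bigr),\qquad \hat x(k+1)=A\hat x(k)+\bar Lr(k),\qquad \hat x(0)=0.\tag{15}$$
This pair has the form (2). The decoder state is $\hat x(k)$, and the encoder reproduces it as $\hat x(k)=x_e(k+1)=Ax_e(k)+\bar Lr(k-1)$. The error obeys
$$\tilde x(k+1)=F\tilde x(k)-\bar Lw(k)+v(k).$$
By (12) and (14), $\bar L\bar L'+V<I-FF'$. In particular, $\|F\|<1$. For every initial state, $\mathbb E\{\tilde x(k)\tilde x(k)'\}$ therefore converges to
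$$P=\sum_{j\ge0}F^j(\bar L\bar L'+V)(F')^j\le\sum_{j\ge0}F^j(I-FF')(F')^j=I.$$
Finally,
$$\lim_{k\to\infty}\mathbb E\{s_i(k)^2\}=(\bar MP\bar M')_{ii}\le(\bar M\bar M')_{ii}=d_i-1<\rho_i.\qquad∎$$

*Proof of Corollary 1.* The necessity proof uses neither time invariance nor Assumption 1. Under the averaged constraint, scaling $x(0)$ gives $\frac1T\sum_{k<T}\Psi_k\Psi_k'\to0$, and hence $\limsup_T\frac1T\sum_{k<T}(S_k)_{ii}<\rho_i$. This and the boundedness of the error are all that the rest of that proof needs. ∎

The resulting design is the same for every cyclic source:

1. Choose $d$ and increase $\gamma_1$ until (11) holds.
2. Change and rescale the state coordinates so that (12) holds.
3. Form the gains (13) and run the code (15).

## V. Numerical Example

Let $A$ be a $2\times2$ Jordan block with eigenvalue $2$, and let $\rho=(8.3,\,1.9)$. Condition (5) holds with $\gamma=(8,2)$. Choosing $d=(9.2,\,2.8)$ increases $\gamma_1$ to $10$, so $\Gamma=\operatorname{diag}\{10,2\}$. In suitable coordinates,
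$$A=\frac18\begin{bmatrix}22&-4\\ 9&10\end{bmatrix},\qquad \Gamma-A'A=\frac1{64}\begin{bmatrix}75&-2\\ -2&12\end{bmatrix}>0.$$
With $\Delta=\operatorname{diag}\{3,1\}$, the construction gives
$$U=\frac1{\sqrt{10}}\begin{bmatrix}3&-1\\ 1&3\end{bmatrix},\qquad \bar M=\frac1{\sqrt{10}}\begin{bmatrix}9&-1\\ 3&3\end{bmatrix},\qquad \bar L=\frac1{80\sqrt{10}}\begin{bmatrix}218&6\\ 31&177\end{bmatrix}.$$
Once the state is rescaled to satisfy (12), the limiting powers are at most the diagonal entries $8.2$ and $1.8$ of $\bar M\bar M'$. Both constraints are met.

## VI. Conclusion

The necessity of the majorization condition of [1] follows from Schur's inequality and one data-rate bound for each of the leading invariant subspaces of the source. Its sufficiency follows from the inequality $A'A<\Gamma$. Cyclicity enters only in the last paragraph of the proof of Lemma 2. For noncyclic sources the condition remains necessary for every linear code, but we do not determine the exact LTI power region in that case.
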